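\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\ostar}{\mathcal{O}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\ctw}{\mathrm{ctw}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\vout}{\mathsf{out}}
\newcommand{\vsat}{\mathsf{sat}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\setmst}{\textup{\textsc{Set of Degrees MST}}}
\newcommand{\sdmst}{\textup{\textsc{Specified Degree MST}}}
\newcommand{\elst}{\textup{\textsc{Exact Leaf Spanning Tree}}}

\title{Optimal Exponents for Computing\\ Degree-Constrained Spanning Trees}
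\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spanning trees in which every vertex must have a degree from a given set. Bojikian, Firbas, Ganian, Hoang and Szil\'agyi [ICALP 2026] solve this problem in time $n^{\oh(k)}$ on unweighted graphs of clique-width or NLC-width $k$, and in time $\ostar((2r+2)^{\tw})$ on weighted graphs of treewidth $\tw$, where $r$ is the largest admissible degree. We determine the right constants in these bounds.

For clique-width, we count the solutions deterministically in time $n^{2k+\oh(1)}$. For treewidth, we give a randomized $\ostar((2r)^{\tw})$ algorithm, which closes the gap left open by Bojikian et al. Under the Primal Pathwidth SETH, the exponent $2k$ is optimal up to an additive constant, and the base $2r$ is optimal for every $r\geq 3$. Both clique-width bounds also hold for \elst. For NLC-width, the coefficient of $k$ becomes the matrix multiplication exponent, and any smaller coefficient would improve on the clique algorithm of Ne\v{s}et\v{r}il and Poljak.
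\end{abstract}

\section{Introduction}\label{sec:intro}

A cheapest spanning tree can be found greedily, but the task becomes NP-hard once the degrees of the tree are restricted. This article is about how the cost of such restrictions depends on the structure of the input graph.

The input is an $n$-vertex graph $G$ with polynomially bounded edge weights and a set $D(v)$ of admissible degrees for every vertex $v$. We look for a cheapest spanning tree $T$ with $\deg_T(v)\in D(v)$ for all $v$, and write $r$ for the largest admissible degree. Following Bojikian, Firbas, Ganian, Hoang and Szil\'agyi~\cite{BFGHS}, we speak of
\begin{enumerate}
\item \setmst\ if the sets $D(v)$ are arbitrary,
\item \textsc{Bounded Degree MST} if each has the form $\{1,\dots,d\}$, and
\item \sdmst\ if each has one element.
\end{enumerate}
Each problem reduces to the one above it without changing the graph~\cite{BFGHS}. We therefore design algorithms for the first and prove lower bounds for the last.

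Bojikian et al.~\cite{BFGHS} studied these problems under the classical width parameters. Using Cut\&Count~\cite{CutCount}, they obtained randomized algorithms with running times $\ostar((2r)^{\pw})$ for pathwidth, $\ostar(3^{\ctw})$ for cutwidth and $\ostar((2r+2)^{\tw})$ for treewidth. They matched the first two under the Strong Exponential Time Hypothesis (SETH) and asked for the gap between $2r$ and $2r+2$ to be closed. For unweighted graphs of clique-width or NLC-width $k$, they gave $n^{\oh(k)}$ algorithms, both for \setmst\ and for \elst, which asks for a spanning tree with a given number of leaves. The constant in the exponent was left unspecified. For \textsc{Hamiltonian Cycle}, Bergougnoux, Kant\'e and Kwon~\cite{BKK} had obtained time $2^{\oh(k\log k)}n^{2k+\oh(1)}$. A sequel to~\cite{BFGHS} treats treedepth and other more restrictive parameters~\cite{BFGHS2}.

The lower bounds also need attention. The Exponential Time Hypothesis, and with it SETH, has recently been refuted; see the account in~\cite{AfterETH}. We work instead with the \emph{Primal Pathwidth SETH} (pw-SETH) of Lampis~\cite{Lampis}. It is a weaker assumption than SETH and, to our knowledge, remains open.

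\paragraph*{Contributions.}
Our first result is a deterministic algorithm that counts the solutions of unweighted \setmst\ in time $n^{2k+\oh(1)}$ on graphs of clique-width $k$ (Theorem~\ref{thm:cw}). Under pw-SETH, time $\oh(n^{2k-c})$ is impossible for an absolute constant $c$, even for deciding \sdmst\ with $r=3$ (Theorem~\ref{thm:cwlb}). Both statements carry over to \elst\ (Theorem~\ref{thm:elst}).

The algorithms of~\cite{BFGHS} are formulated for NLC-decompositions. At our level of precision this parameter has to be treated separately. We obtain the exponent $(\omega+\eps)k+\oh(1)$, where $\omega$ is the matrix multiplication exponent, and explain the appearance of $\omega$ by a reduction from \textsc{Clique} (Theorems~\ref{thm:nlc} and~\ref{thm:nlclb}).

Next, we answer the question on treewidth with an $\ostar((2r)^{\tw})$ algorithm (Theorem~\ref{thm:tw}). To show that this is optimal for all $r\geq3$, we derive the pathwidth lower bound of~\cite{BFGHS} from pw-SETH. The same method gives their cutwidth lower bound, now already for $r=3$ (Theorem~\ref{thm:pwlb}). Table~\ref{tbl} collects the results. We do not determine the optimal base for treewidth when $r=2$, which is the case of \textsc{Hamiltonian Path}.

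\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
Parameter $k$ & Algorithm of~\cite{BFGHS} & New algorithm & Excluded here\\\hline
Clique-width & $n^{\oh(k)}$ & $n^{2k+\oh(1)}$ & $\oh(n^{2k-c})$\\
NLC-width & $n^{\oh(k)}$ & $2^{\oh(k)}n^{(\omega+\eps)k+\oh(1)}$ & $f(k)\,n^{(\omega-\eps)k+\oh(1)}$\\
Treewidth & $\ostar((2r+2)^k)$ & $\ostar((2r)^k)$ & $\ostar((2r-\eps)^k)$\\
Pathwidth & $\ostar((2r)^k)$ & -- & $\ostar((2r-\eps)^k)$\\
Cutwidth & $\ostar(3^k)$ & -- & $\ostar((3-\eps)^k)$
\end{tabular}
\caption{Old and new bounds; the lower bounds are for $r\geq 3$. The one for NLC-width assumes that there are no $t$ and $\delta>0$ for which $3t$-\textsc{Clique} on $N$ vertices is solvable in time $\oh(N^{(\omega-\delta)t})$. The others assume pw-SETH.}
\label{tbl}
\end{table}

\paragraph*{Paper Organization.}
Section~\ref{sec:overview} explains the ideas and states the theorems, and Section~\ref{sec:prelim} fixes notation. The algorithms are in Sections~\ref{sec:dense} and~\ref{sec:tw}. Section~\ref{sec:tools} develops tools that are shared by the lower bounds of Section~\ref{sec:lb}. Section~\ref{sec:elst} deals with \elst.

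\section{Technical Overview}\label{sec:overview}

\subsection{The Clique-Width Algorithms}

Root the spanning tree, so that every other vertex chooses a parent. If we ignore cycles, a label class is described by two numbers: how many of its vertices still need a parent, and how many children its vertices still expect. This gives about $n^{2k}$ states. Choices of parents that contain a cycle can be cancelled by signs, as in the combinatorial proofs of the matrix-tree theorem~\cite{Zeilberger}. Anticommuting variables are a classical way to produce these signs~\cite{CJSSS}, and determinants have been used in this way for treewidth~\cite{BCKN,Wlodarczyk}.

Our observation is that all vertices of a label class can share the same variables, including the anticommuting ones. The signs then cost a factor of only $2^{\oh(k)}$. Adding the edges between two classes becomes a differential operator, and a disjoint union becomes a product of polynomials, which takes near-linear time. This replaces the requirement shifting of~\cite{BFGHS}.

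\begin{theorem}\label{thm:cw}
Given an unweighted $n$-vertex instance of \setmst\ and a $k$-expression of its graph with $k\le n$, the solutions can be counted deterministically in time $2^{\oh(k)}(n/k)^{2k}n^{\oh(1)}$, and hence in time $n^{2k+\oh(1)}$.
\end{theorem}

An NLC-join may connect label $i$ on the left to label $j$ on the right without connecting $j$ on the left to $i$ on the right. This asymmetry turns the product of polynomials into a composition of differential operators. We reduce the latter to matrix multiplication, as van der Hoeven~\cite{vdH} does in one variable. It is now known that $\omega\le 9/4$~\cite{OpenAI}.

\begin{theorem}\label{thm:nlc}
For every $\eps>0$, given an unweighted $n$-vertex instance of \setmst\ and an NLC-decomposition with $k$ labels, the solutions can be counted deterministically in time $2^{\oh(k)}n^{(\omega+\eps)k+\oh(1)}$.
\end{theorem}

\subsection{Cut \& Count}

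The base $2r+2$ in~\cite{BFGHS} comes from two sides of a cut and $r+1$ possible partial degrees. We count degrees modulo $r$ instead. This confuses degree $0$ with degree $r$, but a subgraph with an isolated vertex is disconnected, so Cut\&Count cancels it. Every other confusion makes a degree too large and is detected by the sum of all degrees. Filtering cyclic sums by their total is a known tool for join nodes~\cite{Rooij,BFGHS}. We save one residue by applying the filter only once, to the whole tree.

\begin{theorem}\label{thm:tw}
There is a Monte Carlo algorithm that, given an instance of \setmst\ and a tree decomposition of width $\tw$, solves the instance in time $\ostar((2r)^{\tw})$. It never accepts a NO-instance and accepts a YES-instance with probability at least $1/2$. The hidden polynomial does not depend on $r$.
\end{theorem}

\subsection{Lower Bounds}

Our reductions pass a truth assignment through a sequence of narrow cuts. We first show that arbitrary local Boolean constraints can be imposed on the tree at an additive constant cost in width. It then remains to design \emph{channels} that carry as many bits as possible across a cut.

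For clique-width, a channel is a complete bipartite graph. On both sides there are pieces of the tree that each need one more edge, and each piece is either attached to the root or not. A piece of one kind must be joined to a piece of the other kind. One label therefore carries \emph{two} independent numbers. As in the reductions of Lampis~\cite{Lampis} to XP problems, each number encodes a constant fraction of the variables in a bag.

\begin{theorem}\label{thm:cwlb}
There is a constant $c$ such that, assuming pw-SETH, for no $k\geq c$ can unweighted \sdmst\ be solved in time $\oh(n^{2k-c})$ on graphs given with a $k$-expression. This holds even for $r=3$.
\end{theorem}

With asymmetric joins, three such computations can be connected in a triangle. Recall that Ne\v{s}et\v{r}il and Poljak~\cite{NP} solve $3t$-\textsc{Clique} in time $N^{\omega t+o(1)}$.

\begin{theorem}\label{thm:nlclb}
Suppose that unweighted \sdmst\ with $r=3$ can be solved in time $f(k)\,n^{\lambda k+\oh(1)}$ given an NLC-decomposition with $k$ labels. Then for every $\eps>0$ there is a $t$ such that $3t$-\textup{\textsc{Clique}} can be solved in time $\oh(N^{(\lambda+\eps)t})$ on $N$-vertex graphs.
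\end{theorem}

For pathwidth and cutwidth we use the $2r$ states of a vertex and the three states of an edge identified in~\cite{BFGHS}. We group variables as in~\cite{LMS} and encode each group by a word with a fixed total degree. This avoids the Turing reductions of~\cite{BFGHS}.

\begin{theorem}\label{thm:pwlb}
Assume pw-SETH and let $0<\eps<1$. Unweighted \sdmst\ cannot be solved
\begin{enumerate}
\item in time $\ostar((2r-\eps)^{\pw})$ for any fixed $r\geq3$, given a path decomposition of width $\pw$, or
\item in time $\ostar((3-\eps)^{\ctw})$ for $r=3$, given a linear arrangement of cutwidth $\ctw$.
\end{enumerate}
\end{theorem}

Finally, the two clique-width theorems transfer to trees with a prescribed number of leaves.

\begin{theorem}\label{thm:elst}
Given a $k$-expression, the spanning trees with any given number of leaves can be counted in time $n^{2k+\oh(1)}$. There is a constant $c$ such that, assuming pw-SETH, for no $k\geq c$ can \elst\ be solved in time $\oh(n^{2k-c})$ given a $k$-expression.
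\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $\ostar$ hides factors polynomial in the input size. Input graphs $G=(V,E)$ are simple and have $n\geq2$ vertices.

\paragraph*{Degree-Constrained Spanning Tree Problems.}
An instance of \setmst\ is a tuple $(G,w,D,B)$, where $w$ assigns polynomially bounded non-negative integers to the edges and $B$ is an integer. A \emph{solution} is a spanning tree $T$ with $\deg_T(v)\in D(v)$ for all $v$, and the question is whether some solution has $w(T)\le B$. Unweighted instances have no $w$ and $B$. We may assume $D(v)\subseteq[r]$ and $1\le r<n$. If $D(v)=\{d\}$, we call $d$ the \emph{requirement} of $v$.

\paragraph*{Structural Parameters.}
We use the standard definitions of tree and path decompositions. The \emph{cutwidth} of a linear arrangement of $V$ is the largest number of edges between a prefix and the remaining vertices.

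A \emph{$k$-expression} builds a graph with vertex labels in $[k]$ from single vertices by disjoint unions, relabelings, and operations $\eta_{i,j}$ with $i\ne j$, which add all edges between labels $i$ and $j$. The \emph{clique-width} is the least $k$ for which a $k$-expression exists. We may assume that every edge is added only once~\cite{CO}. Indeed, if a later operation repeats one edge of $\eta_{i,j}$, it repeats all of them, and $\eta_{i,j}$ can be deleted.

An \emph{NLC-decomposition} builds the graph from single labeled vertices by \emph{joins} $G_1\oplus_\alpha^\beta G_2$, where $\alpha\subseteq[k]^2$ and $\beta\colon[k]\to[k]$. A join takes the disjoint union, connects label $i$ of $G_1$ completely to label $j$ of $G_2$ for every $(i,j)\in\alpha$, and then applies $\beta$ to all labels.

For a node $x$ of either kind of expression, $G_x=(V_x,E_x)$ is the graph built at $x$ and $\lab_x$ is its labeling. All decompositions are part of the input and have polynomial size. We may assume $k\le n$, since $n$ labels always suffice.

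\paragraph*{The Hypothesis.}
The primal graph of a CNF formula has the variables as vertices, and two variables are adjacent if they share a clause. The \emph{pw-SETH}~\cite{Lampis} states that there is no $\eps>0$ for which satisfiability of a 3-CNF formula, given with a path decomposition of width $p$ of its primal graph, can be decided in time $\ostar((2-\eps)^p)$. Our reductions are deterministic. They therefore also exclude randomized algorithms if the hypothesis is assumed for those.

\section{Dense Graph Parameters}\label{sec:dense}

In this section we prove Theorems~\ref{thm:cw} and~\ref{thm:nlc} in a slightly more general form. Let $\gamma_v(d)$ be integers of polynomial bit length, with $\gamma_v(d)=0$ for $d\notin[n-1]$. We compute
\[
\tau=\sum_{T}\ \prod_{v\in V}\gamma_v(\deg_T(v)),
\]
where $T$ ranges over the spanning trees of $G$. If $\gamma_v$ is the indicator function of $D(v)$, then $\tau$ is the number of solutions.

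\subsection{Partial Solutions as Polynomials}

For a finite set $I$, let $\Lambda_I$ be the $\mathbb{Q}$-algebra of polynomials in variables $a_i,b_i,\xi_i,\bar\xi_i$ for $i\in I$. The variables $a_i,b_i$ commute with everything. The variables $\xi_i,\bar\xi_i$ anticommute pairwise and have square zero. For an anticommuting variable $z$, the linear map $\partial_z$ is defined by $\partial_z(zM)=M$ and $\partial_zM=0$ for monomials $M$ without $z$. These maps anticommute pairwise. For $a_i$ and $b_i$ we use ordinary derivatives. For $i\ne j$, let
\[
\Delta_{ij}=\partial_{a_i}\partial_{b_j}+\partial_{a_j}\partial_{b_i}
+\partial_{\xi_i}\partial_{\bar\xi_j}+\partial_{\xi_j}\partial_{\bar\xi_i}.
\]
All summands of these operators commute with each other. They lower the degree, so their exponentials are finite sums on every polynomial.

A map $f\colon I\to J$ induces an algebra homomorphism $f_*\colon\Lambda_I\to\Lambda_J$ that applies $f$ to all subscripts. For each $z\in\{a,b,\xi,\bar\xi\}$ we have the chain rule
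\begin{equation}\label{eq:chain}
\partial_{z_j}\circ f_*=f_*\circ\sum_{i\in f^{-1}(j)}\partial_{z_i},
\end{equation}
because both sides agree on the variables and obey the same (signed) product rule.

\begin{definition}
Fix a root $v_0\in V$. Define $P_{v_0}=\sum_{d\ge1}\gamma_{v_0}(d)\,b_{v_0}^d/d!$ and, for $v\ne v_0$,
\[
P_v=a_v\sum_{d\geq1}\gamma_v(d)\frac{b_v^{d-1}}{(d-1)!}
+\xi_v\bar\xi_v\sum_{d\geq2}\gamma_v(d)\frac{b_v^{d-2}}{(d-2)!}.
\]
For a node $x$, let
\[
Q_x=\exp\Big(\sum_{uv\in E_x}\Delta_{uv}\Big)\prod_{v\in V_x}P_v\ \in\Lambda_{V_x}.
\]
The \emph{record} of $x$ is $R_x=(\lab_x)_*Q_x\in\Lambda_{[k]}$.
\end{definition}

The polynomials $P_v$ commute, so the order of the product is irrelevant. Intuitively, $a_v$ asks for a parent, each $b_v$ asks for a child, and $\xi_v\bar\xi_v$ places $v$ on a cycle that is counted with a negative sign.

\begin{lemma}\label{lem:tree}
At the root $x$ of the decomposition, the constant term of $R_x$ is $\tau$.
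\end{lemma}

\begin{proof}
The polynomials $R_x$ and $Q_x$ have the same constant term. Every $a_u$ has degree at most one in $\prod_vP_v$. Hence the exponential acts as
\begin{equation}\label{eq:product}
\prod_{(u,v)}(1+\partial_{a_u}\partial_{b_v})(1+\partial_{\xi_u}\partial_{\bar\xi_v}),
\end{equation}
where $(u,v)$ ranges over both orientations of all edges. A term of~\eqref{eq:product} selects some arcs through the first factors and some through the second. We call the latter arcs \emph{marked}.

A term of $\prod_vP_v$ is given by degrees $(d_v)_{v\in V}$ and the set $S\subseteq V\setminus\{v_0\}$ of vertices that contribute $\xi_v\bar\xi_v$. For a selection of arcs to turn this monomial into a non-zero constant, the following conditions are necessary and sufficient.
\begin{itemize}
\item No selected arc leaves $v_0$. Exactly one selected arc $(u,\pi(u))$ leaves each $u\ne v_0$, and it is marked if and only if $u\in S$.
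\item The map $\pi$ permutes $S$.
\item We have $|\pi^{-1}(v_0)|=d_{v_0}$, and $|\pi^{-1}(v)|=d_v-1$ for $v\ne v_0$.
\end{itemize}
In this case the derivatives in the $b_v$ cancel the factorials. For the sign, note that
\[
\prod_{u\in S}\partial_{\xi_u}\partial_{\bar\xi_{\pi(u)}}
=\operatorname{sgn}(\pi|_S)\prod_{u\in S}\partial_{\xi_u}\partial_{\bar\xi_u}
\qquad\text{and}\qquad
\partial_{\xi_u}\partial_{\bar\xi_u}(\xi_u\bar\xi_u)=-1.
\]
If $\pi|_S$ has $c$ cycles, then $\operatorname{sgn}(\pi|_S)(-1)^{|S|}=(-1)^c$. The contribution is thus $(-1)^c\prod_v\gamma_v(d_v)$.

Now fix a map $\pi$ that sends every $u\neq v_0$ to a neighbor. It determines the $d_v$, and $S$ ranges over all unions of cycles of $\pi$. The signs sum to zero unless $\pi$ has no cycle. The maps without a cycle are exactly the parent functions of the spanning trees $T$ rooted at $v_0$, and for them $d_v=\deg_T(v)$.
\end{proof}

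\begin{lemma}\label{lem:rec}
Let $x$ be an inner node of a $k$-expression, with child $y$ or children $y,y'$. Then $R_x=R_yR_{y'}$ at a disjoint union, $R_x=\beta_*R_y$ at a relabeling $\beta$, and $R_x=\exp(\Delta_{ij})R_y$ at an operation $\eta_{i,j}$.
\end{lemma}

\begin{proof}
At a union, the operators of the two sides act on disjoint sets of variables, so $Q_x=Q_yQ_{y'}$. At a relabeling, $Q_x=Q_y$ and $\lab_x=\beta\circ\lab_y$. At $\eta_{i,j}$, all added edges are new, so $Q_x=\exp(\Delta)Q_y$, where $\Delta$ is the sum of $\Delta_{uv}$ over all $u$ with label $i$ and $v$ with label $j$. By~\eqref{eq:chain}, $(\lab_y)_*\circ\Delta=\Delta_{ij}\circ(\lab_y)_*$.
\end{proof}

\subsection{The Algorithm}

Let $\deg_a$ and $\deg_b$ denote the total degree of a monomial in the variables $a_i$ and $b_i$, respectively. We discard monomials that ask for more children than the graph can supply. A monomial is \emph{relevant} at $x$ if $\deg_b-\deg_a\le n-|V_x|$.

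\begin{algorithm}\label{alg:cw}
At a leaf $x$, let $T_x=R_x$. At an inner node $x$, apply the rule of Lemma~\ref{lem:rec} to the polynomials computed at the children, and let $T_x$ be the relevant part of the result. Output the constant term at the root.
\end{algorithm}

\begin{lemma}\label{lem:trunc}
For every node $x$, the polynomial $T_x$ is the relevant part of $R_x$. Its monomials satisfy $\deg_a\le n$ and $\deg_b\le n$.
\end{lemma}

\begin{proof}
Every monomial of $R_x$ has $\deg_a\le|V_x|$, so the first claim implies the second. At a leaf all monomials are relevant. Relabelings and the operators $\Delta_{ij}$ preserve $\deg_b-\deg_a$. At a union, let $M$ and $M'$ be monomials of $R_y$ and $R_{y'}$ whose product is relevant at $x$. As $(\deg_b-\deg_a)(M')\geq-|V_{y'}|$, we get $(\deg_b-\deg_a)(M)\le n-|V_x|+|V_{y'}|=n-|V_y|$. So $M$ is relevant at $y$, and likewise $M'$ is relevant at $y'$.
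\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
By Lemmas~\ref{lem:tree} and~\ref{lem:trunc}, Algorithm~\ref{alg:cw} outputs $\tau$. If we scale each $P_v$ by $n!$, then~\eqref{eq:product} shows that all records have integer coefficients. Each of the at most $2n^2$ factors in~\eqref{eq:product} multiplies the sum of the absolute values of the coefficients by at most $n+1$. Hence all numbers have polynomial bit length.

The number of possible monomials of $T_x$ is at most $4^k\binom{n+k}{k}^2\le2^{\oh(k)}(n/k)^{2k}$. A relabeling or an application of $\Delta_{ij}$ takes polynomial time per monomial, and $\oh(n)$ terms of the exponential series suffice.

It remains to multiply two such polynomials. Let $s=\lceil n/k\rceil$ and divide all exponents of the $a_i$ and $b_i$ by $s$ with remainder. Group the monomials by their anticommuting part and their $2k$ quotients. The quotients of the $a_i$ sum to at most $k$, and so do those of the $b_i$. There are thus at most $4^k\binom{2k}{k}^2=2^{\oh(k)}$ groups. Each group is a fixed monomial times an ordinary polynomial in $2k$ variables of individual degree less than $s$. We multiply all pairs of groups. Substituting $X^{(2s)^{i-1}}$ for the $i$-th variable turns each product into a univariate product of degree less than $(2s)^{2k}\le(4n/k)^{2k}$, which the fast Fourier transform computes in near-linear time.

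This gives the first bound. The second follows because $2^{\oh(k)}k^{-2k}$ is bounded.
\end{proof}

\subsection{NLC-Decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:nlc}]
Consider a join $G_x=G_y\oplus_\alpha^\beta G_{y'}$. We write the record of $y'$ in primed variables and let $\mu$ be the homomorphism that erases primes. As in Lemma~\ref{lem:rec},
\[
R_x=\beta_*\,\mu\exp\Big(\sum_{(i,j)\in\alpha}\Delta_{ij'}\Big)(R_yR_{y'}).
\]
The proof of Lemma~\ref{lem:trunc} shows that we may again keep only relevant monomials. The exponential factors into one part for the commuting and one for the anticommuting variables. We treat the $16^k$ pairs of anticommuting monomials separately. Let $A$ be the $0/1$ matrix of $\alpha$, and view $\partial_a$ and $\partial_b$ as column vectors. The remaining task is to compute
\[
\mu\, e^{\Gamma}\big(f(a,b)\,g(a',b')\big),\qquad
\Gamma=\partial_a^{\top}A\,\partial_{b'}+\partial_{a'}^{\top}A^{\top}\partial_b,
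\]
for ordinary polynomials $f,g$ with $\deg_a,\deg_b\le n$.

Let $\Theta=\partial_a^{\top}A^{\top}\partial_b$, and let $\Theta'$ be its primed copy. Then
\[
\Gamma=(\partial_a+\partial_{a'})^{\top}A^{\top}(\partial_b+\partial_{b'})-\Theta-\Theta'
+\partial_a^{\top}(A-A^{\top})\,\partial_{b'}.
\]
By~\eqref{eq:chain}, the desired polynomial is $e^{\Theta}\big((e^{-\Theta}f)\star(e^{-\Theta}g)\big)$, where
\[
f\star g=\mu\exp\big(\partial_a^{\top}(A-A^{\top})\,\partial_{b'}\big)\big(f(a,b)\,g(a',b')\big).
\]
By invertible linear changes of variables among the $a_i$ and among the $b_i$, we turn $A-A^{\top}$ into a diagonal matrix with $h$ ones and $k-h$ zeros. Gaussian elimination writes these changes as $\oh(k^2)$ elementary substitutions, which preserve $\deg_a$ and $\deg_b$. They and the operators $e^{\pm\Theta}$ can be applied in time $(2n+1)^{2k}n^{\oh(1)}$.

Now $\star$ is the tensor product of $k$ bilinear maps, one for each pair $(a_i,b_i)$. Of these, $k-h$ are ordinary products. Each is computed by evaluation at $(2n+1)^2$ points, pointwise multiplication and interpolation. The other $h$ send $(f,g)$ to $\sum_j(\partial_{a_i}^jf)(\partial_{b_i}^jg)/j!$. By Leibniz's rule, this is the composition $f\circ g$ when $a_i^pb_i^q$ is read as the differential operator $X^q(d/dX)^p$. The composition has order at most $2n$, so its coefficients are linear functions of its values on $1,X,\dots,X^{2n}$. Both $f$ and $g$ raise the degree in $X$ by at most $n$. This bilinear map is therefore computed by linear maps on the inputs, one product of matrices of order $4n+1$, and a linear map on the output.

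To compute the tensor product, we apply these linear maps one index $i$ at a time, at a cost of $(4n+1)^{2k}n^{\oh(1)}$. In between, we need $(2n+1)^{2(k-h)}$ products of matrices of order $(4n+1)^h$. All numbers are rationals of polynomial bit length. Since $\omega\geq2$, the bound follows.
\end{proof}

\section{Treewidth}\label{sec:tw}

We turn to Theorem~\ref{thm:tw}. Let $m=|E|$. Choose $w'(e)\in[2m]$ uniformly and independently for each edge, and set $\hat w(e)=2mn\cdot w(e)+w'(e)$. By the Isolation Lemma~\cite{MVV}, any fixed non-empty family of edge sets has a unique member of minimum $w'$-weight with probability at least $1/2$.

\begin{definition}
Let $\zeta$ be a primitive complex $r$-th root of unity. A \emph{state} of a vertex $v$ is a pair $(c_v,s_v)\in\{\mathbf L,\mathbf R\}\times\mathbb{Z}_r$. Summing over all assignments of states to $V$, define the polynomial
\[
\Phi(X,Y,Z)=\sum_{c,s}\ \prod_{v\in V}\Big(\sum_{d\in D(v)}\zeta^{-s_vd}\,Y^d\Big)
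\prod_{uv\in E}\Big(1+\mathbf 1_{c_u=c_v}\,\zeta^{s_u+s_v}\,XZ^{\hat w(uv)}\Big).
\]
\end{definition}

\begin{lemma}\label{lem:mod}
The coefficient of $X^{n-1}Y^{2n-2}Z^W$ in $\Phi$ is $2r^nC_W$, where $C_W$ is an integer with the same parity as the number of solutions $T$ with $\hat w(T)=W$.
\end{lemma}

\begin{proof}
Expanding the products selects a degree $d_v\in D(v)$ for each $v$ and a set $F\subseteq E$. The sum over $c$ gives $2^{\mathrm{cc}(F)}$, where $\mathrm{cc}(F)$ is the number of components of $(V,F)$, isolated vertices included. The sum over $s$ gives $r^n$ if $\deg_F(v)\equiv d_v\pmod r$ for all $v$, and zero otherwise. So $C_W$ is the sum of $2^{\mathrm{cc}(F)-1}$ over the pairs $(F,d)$ that satisfy these congruences as well as $|F|=n-1$, $\sum_vd_v=2n-2$ and $\hat w(F)=W$.

A pair contributes an odd number if and only if $(V,F)$ is connected, and hence a spanning tree. In that case $\deg_F(v)\geq1$ for all $v$. Since $d_v\in[r]$ is the least positive integer in its residue class, $\deg_F(v)\geq d_v$. Both sides sum to $2n-2$, so $\deg_F(v)=d_v$ for all $v$. The pairs with odd contribution therefore correspond bijectively to the solutions of weight $W$.
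\end{proof}

\begin{algorithm}\label{alg:tw}
Root the tree decomposition and let $B_x$ be the bag of node $x$. Assign each factor in the definition of $\Phi$ to one bag that contains its vertex or edge. For an assignment $\sigma$ of states to $B_x$, let $h_x(\sigma)$ be the product of the factors assigned to $x$. Compute, from the leaves upwards,
\[
T_x[\sigma]=h_x(\sigma)\prod_{y\text{ child of }x}S_y\big[\sigma|_{B_x\cap B_y}\big],
\]
where $S_y[\sigma']$ is the sum of the entries of $T_y$ whose index extends $\sigma'$. Return the sum of all entries at the root.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
By induction, $T_x[\sigma]$ is the product of the factors assigned to the subtree of $x$, summed over all extensions of $\sigma$ to the vertices in that subtree. So Algorithm~\ref{alg:tw} returns $\Phi$. Each table $S_y$ takes one pass over $T_y$, which gives $(2r)^{\tw+1}n^{\oh(1)}$ ring operations in total. We treat $\zeta$ as a formal variable with $\zeta^r=1$ and reduce modulo the $r$-th cyclotomic polynomial at the end. All polynomials in the tables have polynomially bounded degree and coefficients of size at most $(2r^2)^n2^m$. As $r<n$, the running time is $\ostar((2r)^{\tw})$.

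We accept if $C_W$ is odd for some $W<2mn(B+1)$. A spanning tree has $w'(T)<2mn$, so $w(T)\le B$ holds exactly when $\hat w(T)<2mn(B+1)$. By Lemma~\ref{lem:mod}, no NO-instance is accepted. For a YES-instance, apply the Isolation Lemma to the solutions of minimum cost. With probability at least $1/2$, a single solution attains the minimum value $W$ of $\hat w$, and then $C_W$ is odd.
\end{proof}

\section{Lower Bound Techniques}\label{sec:tools}

\paragraph*{Formulas as Grids.}
Let $\varphi$ be a 3-CNF formula with $m\geq2$ clauses and a path decomposition of width $p$, and let $P\geq p+1$. For each clause choose a bag containing its variables. Order the clauses $C_1,\dots,C_m$ so that the chosen bags $X_1,\dots,X_m$ appear in this order along the path. Each variable occupies an interval of bags. We can thus color the variables greedily with colors in $[P]$ so that the colors within a bag are distinct.

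For every \emph{cell} $(i,j)\in[m]\times[P]$ we create Boolean variables $\vin_{i,j}$, $\vout_{i,j}$ and $\vsat_{i,j}$. The \emph{local conditions} are the following, where $\vsat_{i,0}=0$.
\begin{itemize}
\item If $i>1$ and $X_{i-1}\cap X_i$ contains a variable of color $j$, then $\vout_{i,j}=\vin_{i,j}$.
\item We have $\vsat_{i,j}=1$ if and only if $\vsat_{i,j-1}=1$, or $C_i$ has a variable of color $j$ and is satisfied by giving it the value $\vout_{i,j}$.
\item We have $\vsat_{i,P}=1$.
\end{itemize}
The \emph{transfer conditions} are $\vin_{i+1,j}=\vout_{i,j}$ for all $i<m$ and $j\in[P]$.

\begin{lemma}\label{lem:grid}
The formula $\varphi$ is satisfiable if and only if the local and transfer conditions can be satisfied together.
\end{lemma}

\begin{proof}
Read $\vout_{i,j}$ as the value of the variable of color $j$ in $X_i$, if there is one. The transfer conditions and the first local condition say that each variable has the same value in all the (consecutive) bags $X_i$ that contain it. The other two say that $C_i$ is satisfied.
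\end{proof}

\paragraph*{Controlled Instances.}
The local conditions are handled by the following intermediate problem.

\begin{definition}
A \emph{controlled instance} consists of a graph $H$ with a requirement $d(v)\geq1$ for each vertex, a set of \emph{anchors} among the vertices of requirement one, a set of \emph{watched} edges, and a set of Boolean variables. The vertices, watched edges and variables are partitioned into a sequence of at least two \emph{blocks}. A watched edge lies in the last block that contains one of its endpoints. For every two consecutive blocks there is a \emph{constraint}, which is an arbitrary Boolean relation on their variables and watched edges.

A \emph{solution} consists of a truth assignment and a spanning forest $F$ of $H$ with $\deg_F=d$, such that every component of $F$ contains exactly one anchor and all constraints hold. A watched edge counts as true if and only if it is in $F$.
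\end{definition}

We call an edge \emph{short} if its endpoints lie in the same block or in consecutive blocks.

\begin{lemma}\label{lem:control}
For every $h$ there is an $h'$ with the following property. A controlled instance with blocks of size at most $h$ can be turned, in near-linear time, into an equivalent unweighted instance of \sdmst\ on a graph $G$ such that:
\begin{enumerate}
\item The graph $G$ arises from $H$ by subdividing watched edges and by adding vertices and short edges. Each block ends up with at most $h'$ vertices. The vertices that subdivide a watched edge lie in the block of that edge.
\item Anchors get requirement two, and the other vertices of $H$ keep their requirements. New vertices have requirement at most three. Those of requirement three are incident to exactly three edges, all of them short.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: exactly-one conditions.} Using a bounded number of auxiliary variables, write each constraint as a conjunction of clauses with three literals. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the conditions that exactly one literal is true in each of
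\[
(\neg\ell_1,z_1,z_2),\qquad(\ell_2,z_2,z_3),\qquad(\neg\ell_3,z_3,z_4),
\]
where $z_1,\dots,z_4$ are new. Suitable values of the $z_i$ exist if and only if the clause holds. The new variables and conditions go into the earlier of the two blocks of the constraint.

\emph{Step 2: the backbone.} We temporarily allow parallel edges. We also allow \emph{exclusive pairs} of edges, of which the tree must use exactly one. Add a path of new vertices, the \emph{backbone}, that runs through all blocks in order. Within each block, some of its edges are replaced by bundles of parallel edges, so that it contains:
\begin{itemize}
\item for each variable and each watched edge, a bundle of two edges that stand for its two literals;
\item for each exactly-one condition, a bundle of three edges, one for each of its literals;
\item for each anchor, a vertex between two single edges, which we make adjacent to the anchor.
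\end{itemize}
The requirement of a backbone vertex is its number of distinct neighbors, and anchors get requirement two. Pair each edge in the bundle of a condition with the edge that stands for the negation of its literal. Pair each watched edge with the edge that stands for its negative literal.

A tree uses at most one edge of each bundle. By the requirements, it uses exactly one, together with all single backbone edges and all edges from the backbone to the anchors. These edges form a tree on the backbone and the anchors. An edge set $F\subseteq E(H)$ completes it to a spanning tree if and only if $F$ is a spanning forest of $H$ with one anchor per component. The choices in the bundles respect the exclusive pairs if and only if they describe an assignment that agrees with $F$ and satisfies all exactly-one conditions. So this instance is equivalent to the controlled one.

\emph{Step 3: exclusive pairs.} We remove the pairs one at a time with the exclusive-or gadget of Garey, Johnson and Tarjan~\cite{GJT}. For a pair $\{e,f\}$, subdivide $e$ by $u_1,\dots,u_4$ and $f$ by $v_1,\dots,v_4$. For $i\in[4]$, add a vertex $w_i$ adjacent to $u_i$ and $v_i$. All twelve vertices get requirement two. The first of the five segments of $e$ replaces $e$ in its other pairs, and likewise for $f$.

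A solution uses both edges at each $w_i$, so it uses exactly one segment at each $u_i$. Hence it uses either segments $1,3,5$ of $e$, in which case we call $e$ used, or segments $2,4$. The same holds for $f$. If both are used, we get the cycle $u_2u_3w_3v_3v_2w_2$. If neither is, we get the cycle $u_1u_2w_2v_2v_1w_1$. If exactly one is used, the chosen edges form a path between its endpoints through all twelve new vertices. Thus the solutions before and after the replacement correspond to each other. When no pair is left, we delete duplicates of any remaining parallel edges.

Subdividing vertices go into the block of their edge, and $w_i$ goes into the block of $u_i$. Paired edges lie in equal or consecutive blocks, so all added edges are short. The number of vertices added to a block is bounded in terms of $h$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

Each reduction imposes the local conditions as constraints of a controlled instance and uses the graph $H$ to enforce the transfer conditions.

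\subsection{Clique-Width}\label{sec:cwlb}

Let $\kappa$ and $\ell$ be positive integers with $P=2\kappa\ell\geq p+1$. We identify the columns $j\in[P]$ with the triples $(g,\theta,e)\in[\kappa]\times\{0,1\}\times\{0,\dots,\ell-1\}$ in lexicographic order. In this way, each \emph{group} $g$ holds two numbers of $\ell$ bits.

\paragraph*{Ports.}
A \emph{port} is a triangle of watched edges on vertices $s,u,u'$ with requirements $1,2,2$. It is controlled by a Boolean variable. If the variable is true, the port is \emph{on}, and the constraints demand that $F$ contains exactly the path $s\,u'\,u$ of the triangle. Otherwise the port is \emph{off}, and they demand exactly the path $s\,u\,u'$. A port thus needs one further edge, at $u$ if it is on and at $u'$ if it is off. It is \emph{anchored} if $s$ is an anchor, and \emph{loose} otherwise.

\paragraph*{Channels.}
For each $i<m$ and $j=(g,\theta,e)$, create $2^e$ \emph{sending} ports controlled by $\vout_{i,j}$ and $2^e$ \emph{receiving} ports controlled by $\vin_{i+1,j}$. They belong to \emph{channel} $(i,g)$. If $\theta=0$, the sending ports are anchored and the receiving ports are loose. If $\theta=1$, it is the other way round. In each channel, join the $u$-vertex of every sending port to the $u$-vertex of every receiving port. Finally, make the $u'$-vertices of all ports a clique, called the \emph{pool}.

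\paragraph*{Blocks.}
Each port forms a block, together with its own copy of the three variables of the cell that controls it. Order the blocks lexicographically by their cells. The constraints make the copies in consecutive blocks of a cell equal and impose the local conditions. There are at most $4m\kappa2^\ell$ blocks, each of size nine.

\begin{lemma}\label{lem:channel}
An assignment that satisfies the local conditions extends to a solution if and only if it satisfies the transfer conditions.
\end{lemma}

\begin{proof}
In a solution, the edges between ports form a perfect matching of the ports. Every component therefore consists of two ports, one anchored and one loose. A port that is on is matched to a port on the other side of its channel that is also on. As exactly one of the two is anchored, they have the same value of $\theta$. Hence, for all $i<m$, $g$ and $\theta$,
\[
\sum_e2^e\,\vout_{i,(g,\theta,e)}=\sum_e2^e\,\vin_{i+1,(g,\theta,e)}.
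\]
Binary representations are unique, so the transfer conditions hold.

Conversely, assume that they hold. For each $i<m$ and $j$, match the sending ports of $\vout_{i,j}$ to the receiving ports of $\vin_{i+1,j}$. Use channel edges if these ports are on and pool edges if they are off. The result is a solution.
\end{proof}

Let $G$ be the graph obtained by Lemma~\ref{lem:control}. Its requirements are at most three.

\begin{lemma}\label{lem:width}
There is an absolute constant $c_0$ such that a $(\kappa+c_0)$-expression of $G$, and an NLC-decomposition with as many labels, can be constructed in near-quadratic time.
\end{lemma}

\begin{proof}
A channel is \emph{open} from the block of its first port to the block of its last port. At a block of row $i$ and group $g$, only the channels $(i,g')$ with $g'\le g$ and $(i-1,g')$ with $g'\geq g$ can be open. These are at most $\kappa+1$ channels, and we keep one label for each.

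We add the blocks in order. The vertices of the current and the previous block have private labels. An older vertex has the label of its channel if it is the $u$-vertex of a sending port in an open channel. It has a pool label if it is a $u'$-vertex, and one further label otherwise. All edges outside the channels and the pool are short. So the neighbors of a new vertex among the vertices present form a union of label classes, and we can add its edges. We then relabel to restore the invariant. Attaching a block in this way is also a single NLC-join. We use at most $\kappa+2h'+3$ labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cwlb}]
Let $c=2c_0+1$, fix $k\geq c$, and set $\kappa=k-c_0\geq2$ and $\ell=\lceil(p+1)/(2\kappa)\rceil$. The graph $G$ has $n=\oh(m\,2^{p/(2\kappa)})$ vertices and comes with a $k$-expression. By Lemmas~\ref{lem:grid}, \ref{lem:control} and~\ref{lem:channel}, it has a solution if and only if $\varphi$ is satisfiable. Since $2k-c=2\kappa-1\geq3$, an $\oh(n^{2k-c})$ algorithm would decide $\varphi$ in total time $\ostar(2^{(1-1/(2\kappa))p})$. This contradicts pw-SETH.
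\end{proof}

\subsection{NLC-Width}

\begin{proof}[Proof of Theorem~\ref{thm:nlclb}]
Fix a large constant $\kappa$ and let $t=2\kappa^2$. After padding, the \textsc{Clique} instance has $N=2^\nu$ vertices. Let $\ell=\kappa\nu$. A $t$-tuple of vertices is then a list of $2\kappa$ numbers of $\ell$ bits, and so fills $\kappa$ groups. We call the sum of these numbers its \emph{load}. We look for tuples $Y_1,Y_2,Y_3$ any two of which together list a $2t$-clique, and we try all $\oh(N^{3\kappa})$ triples of loads $S_1,S_2,S_3$.

\emph{Three parts.} For $ij\in\{12,13,23\}$, let $\varphi_{ij}$ be a 3-CNF formula, with auxiliary variables, stating that $Y_i$ and $Y_j$ list a $2t$-clique and have loads $S_i$ and $S_j$. For every two positions and every pair of equal or non-adjacent vertices, it has a clause forbidding that pair, split into a chain of 3-clauses. It computes the loads by successive additions. The formula has $\oh(N^3)$ clauses. It has a path decomposition in which every bag consists of the $4\kappa\ell$ tuple bits and at most $c_1\ell$ other variables, for an absolute constant $c_1$.

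Apply the construction of Section~\ref{sec:cwlb} to each $\varphi_{ij}$, with this $\ell$ and with $2\kappa+c_1$ groups, placing the tuple bits in the first $2\kappa$ groups. For these groups, also create sending ports in the last row. We call them \emph{final} ports. For $g\in[\kappa]$, let $U^{ij}_{i,g}$ and $U^{ij}_{j,g}$ be the sets of $u$-vertices of the final ports for the $g$-th group of $Y_i$ and of $Y_j$.

Concatenate the three parts and merge their pools into one clique. Each tuple occurs in two parts. In the later one, exchange anchored and loose among its final ports. For every tuple and every $g$, join its two sets $U$ completely. By the proof of Lemma~\ref{lem:channel}, a solution exists if and only if all three formulas can be satisfied so that the two copies of each tuple agree.

\emph{Extra edges.} For every $g$, we also join $U^{12}_{1,g}$ completely to $U^{23}_{3,g}$, and $U^{13}_{1,g}$ completely to $U^{23}_{2,g}$. No solution uses these edges. Indeed, the channels within the parts are unaffected, so the formulas hold and all copies of the tuples have the prescribed loads. In parts $12$ and $13$, exactly $S_2+S_3$ final ports for $Y_2$ and $Y_3$ are on. They can only be matched to final ports of part $23$ that are on. There are exactly $S_2+S_3$ of those, so none is left for an extra edge.

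\emph{The decomposition.} Apply Lemma~\ref{lem:control}, and build each part separately as in Lemma~\ref{lem:width}. The first and last block of each part keep private labels, and all parts use the same pool label. The sets $U$ end up with the following labels:
\[
\begin{array}{c|ccc}
&\text{part }12&\text{part }13&\text{part }23\\\hline
\text{label }g&U^{12}_{1,g}&U^{13}_{3,g}&U^{23}_{3,g}\\
\text{label }\kappa+g&U^{12}_{2,g}&U^{13}_{1,g}&U^{23}_{2,g}
\end{array}
\]
Join part $12$ to part $13$ with the ordered label pairs $(g,\kappa+g)$. Join the result to part $23$ with the pairs $(g,g)$ and $(\kappa+g,\kappa+g)$. This creates exactly the required edges between the sets $U$, including the extra ones. The same two joins add the pool edges and the short edges between the parts.

We have used $k=2\kappa+\oh(1)$ labels and $n=\oh(N^{\kappa+3})$ vertices. Over all triples of loads, the assumed algorithm takes time $N^{2\lambda\kappa^2+\oh(\kappa)}=N^{(\lambda+\oh(1/\kappa))t}$, up to a factor that depends only on $\kappa$. A sufficiently large $\kappa$ proves the theorem.
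\end{proof}

\subsection{Pathwidth and Cutwidth}

These two reductions share their layout. Let $q$ be a large constant and let $\Sigma$ be a fixed finite set of pairs of non-negative integers. The \emph{total} of a word in $\Sigma^q$ is the componentwise sum of its letters. There are only $\oh(q^2)$ totals. We can therefore fix an injection $\enc\colon\{0,1\}^\ell\to\Sigma^q$ whose values all have the same total $(A,L)$, where $\ell=q\log_2|\Sigma|-\oh(\log q)$.

Let $\kappa=\lceil(p+1)/\ell\rceil$ and $P=\kappa\ell$, and split the columns into $\kappa$ groups of $\ell$ consecutive columns. The variables of row $i$ and group $g$ go into one block $Z_{i,g}$. The blocks are ordered lexicographically, and the constraints impose the local conditions. Here $\vin_{i,g}$ and $\vout_{i,g}$ denote the two strings of $\ell$ bits in $Z_{i,g}$.

For each $i<m$ and $g\in[\kappa]$ we add a channel of constant size, with a sending side in $Z_{i,g}$ and a receiving side in $Z_{i+1,g}$. At most $\kappa+1$ channels are open at any block. A \emph{leaf} is a vertex of requirement one that is not an anchor. All edges at anchors and leaves are watched.

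\begin{proof}[Proof of Theorem~\ref{thm:pwlb}]
\emph{Pathwidth.} Let $\Sigma=\{0,1\}\times\{0,\dots,r-1\}$. The sending side of a channel has vertices $v_1,\dots,v_q$ of requirement $r$, as well as $A$ anchors and $L$ leaves. The receiving side has $q-A$ anchors and $q(r-1)-L$ leaves. All these anchors and leaves are adjacent to all $v_j$. Let the pair $\sigma_j$ count the anchors and the leaves of the sending side that $F$ joins to $v_j$, and define $\sigma'_j$ likewise for the receiving side. We add the constraints
\[
(\sigma_j)_{j\in[q]}=\enc(\vout_{i,g})
\qquad\text{and}\qquad
\big((1,r-1)-\sigma'_j\big)_{j\in[q]}=\enc(\vin_{i+1,g}).
\]
In a solution, the component of $v_j$ is a star with one anchor and $r-1$ leaves. So $\sigma_j+\sigma'_j=(1,r-1)$, and the transfer conditions follow because $\enc$ is injective. Conversely, if they hold, the anchors and leaves can be distributed as prescribed, since every code word has total $(A,L)$.

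Apply Lemma~\ref{lem:control}. For each block, form a bag from that block, the previous block, and the vertices $v_j$ of all open channels. This is a path decomposition of width at most $(\kappa+1)q+2h'=pq/\ell+\oh(1)$. For large $q$ we have $(2r-\eps)^{q/\ell}<2$. By Lemma~\ref{lem:grid}, an $\ostar((2r-\eps)^{\pw})$ algorithm would then contradict pw-SETH.

\emph{Cutwidth.} Let $\Sigma=\{(1,0),(0,1),(1,1)\}$. A channel has $q$ edges $u_jv_j$ whose endpoints have requirement two. The sending side contains the $u_j$, as well as $A$ anchors and $L$ leaves adjacent to all $u_j$. The receiving side contains the $v_j$, as well as $L$ anchors and $A$ leaves adjacent to all $v_j$. Let $\sigma_j$ count the anchors and the leaves joined to $u_j$. Let $\sigma'_j$ count the leaves and the anchors joined to $v_j$, in this reversed order. We add the constraints $(\sigma_j)_j=\enc(\vout_{i,g})$ and $(\sigma'_j)_j=\enc(\vin_{i+1,g})$, which in particular force $\sigma_j,\sigma_j'\in\Sigma$.

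If a solution avoids $u_jv_j$, then $\sigma_j=\sigma'_j=(1,1)$. If it uses $u_jv_j$, then this edge is the middle of a four-vertex path from an anchor to a leaf, and again $\sigma_j=\sigma'_j$. So the transfer conditions hold. Conversely, every code word can be realized by such paths, because its total is $(A,L)$.

Apply Lemma~\ref{lem:control} and list the vertices block by block. Every edge that is not short is an edge $u_jv_j$. The cutwidth is thus at most $(\kappa+1)q+(3h')^2=pq/\ell+\oh(1)$, and all requirements are at most three. For large $q$ we have $(3-\eps)^{q/\ell}<2$, and the claim follows as before.
\end{proof}

\section{Exact Leaf Spanning Tree}\label{sec:elst}

\begin{proof}[Proof of Theorem~\ref{thm:elst}]
For the upper bound, set $\gamma_v(1)=z$ and $\gamma_v(d)=1$ for $2\le d<n$ in Section~\ref{sec:dense}. Then $\tau$ is a polynomial in $z$ whose coefficient of $z^t$ counts the spanning trees with $t$ leaves. We run Algorithm~\ref{alg:cw} for $z=0,\dots,n$ and interpolate.

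For the lower bound, start from the instance on $G$ built in Section~\ref{sec:cwlb}. By Lemma~\ref{lem:control}, each vertex of requirement three has degree three, so its edges belong to every solution. Subdivide each of these edges by a vertex of requirement two. Next, attach a pendant vertex of requirement one to each vertex that has requirement one, and raise the requirement of the latter to two. This gives an equivalent instance $(G',d')$. The new edges are short and the blocks grow by a constant factor, so Lemma~\ref{lem:width} still holds with a larger $c_0$.

If $\sum_vd'(v)\ne2|V(G')|-2$, we reject. Otherwise, let $t$ be the number of pendant vertices that we added. Every solution of $(G',d')$ has exactly $t$ leaves. Conversely, let $T$ be a spanning tree of $G'$ with $t$ leaves. These are the added pendant vertices, so all other vertices have degree at least two in $T$. In particular, $T$ uses both edges at every new subdividing vertex, and hence all three edges at every vertex of requirement three. Thus $\deg_T(v)\geq d'(v)$ for all $v$. The two sides have the same sum, so $T$ is a solution. The calculation in the proof of Theorem~\ref{thm:cwlb} now applies to $(G',t)$.
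\end{proof}

\section{Concluding Remarks}

For every $r\geq3$, and under the stated hypotheses, we now know the optimal base for treewidth and the optimal coefficient of $k$ in the exponent for clique-width and NLC-width. We have not tried to optimize the additive constants in the exponents.

Two questions from~\cite{BFGHS} are not resolved here. The first concerns $r=2$, where Theorem~\ref{thm:tw} gives the base $4$ while the base $2+\sqrt2$ is known for pathwidth~\cite{CKN}. Bj\"orklund, Kaski, Koana and Nederlof~\cite{BKKN} relate this gap to the rank of a family of tensors. The second is derandomization. Our algorithms for dense graphs are deterministic, but Theorem~\ref{thm:tw} relies on the Isolation Lemma, and we do not know how to reach the base $2r$ without it.

\begin{thebibliography}{99}\small

\bibitem{AfterETH}
Ajaykrishnan E S, D.~Lokshtanov, S.~Saurabh, and J.~Xue.
After ETH: Directed Hamiltonicity in subexponential time.
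arXiv:2612.06420, 2026.

\bibitem{BKK}
B.~Bergougnoux, M.~M. Kant\'e, and O.~Kwon.
An optimal XP algorithm for Hamiltonian cycle on graphs of bounded clique-width.
\emph{Algorithmica} 82, 2020. arXiv:1702.06095.

\bibitem{BKKN}
A.~Bj\"orklund, P.~Kaski, T.~Koana, and J.~Nederlof.
Kronecker scaling of tensors with applications to arithmetic circuits and algorithms.
arXiv:2504.05772, 2025.

\bibitem{BCKN}
H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth.
\emph{Inf. Comput.} 243, 2015.

\bibitem{BFGHS}
N.~Bojikian, A.~Firbas, R.~Ganian, H.~P. Hoang, and K.~Szil\'agyi.
Fine-grained complexity of computing degree-constrained spanning trees.
ICALP 2026. arXiv:2503.15226.

\bibitem{BFGHS2}
N.~Bojikian, A.~Firbas, R.~Ganian, H.~P. Hoang, and K.~Szil\'agyi.
Not all degree constraints are created equal when computing spanning trees.
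arXiv:2608.25530, 2026.

\bibitem{CJSSS}
S.~Caracciolo, J.~L. Jacobsen, H.~Saleur, A.~D. Sokal, and A.~Sportiello.
Fermionic field theory for trees and forests.
\emph{Phys. Rev. Lett.} 93, 2004.

\bibitem{CO}
B.~Courcelle and S.~Olariu.
Upper bounds to the clique width of graphs.
\emph{Discrete Appl. Math.} 101, 2000.

\bibitem{CKN}
M.~Cygan, S.~Kratsch, and J.~Nederlof.
Fast Hamiltonicity checking via bases of perfect matchings.
\emph{J. ACM} 65, 2018.

\bibitem{CutCount}
M.~Cygan, J.~Nederlof, M.~Pilipczuk, M.~Pilipczuk, J.~M.~M. van Rooij, and J.~O. Wojtaszczyk.
Solving connectivity problems parameterized by treewidth in single exponential time.
\emph{ACM Trans. Algorithms} 18, 2022.

\bibitem{GJT}
M.~R. Garey, D.~S. Johnson, and R.~E. Tarjan.
The planar Hamiltonian circuit problem is NP-complete.
\emph{SIAM J. Comput.} 5, 1976.

\bibitem{vdH}
J.~van der Hoeven.
FFT-like multiplication of linear differential operators.
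\emph{J. Symbolic Comput.} 33, 2002.

\bibitem{Lampis}
M.~Lampis.
The primal pathwidth SETH.
SODA 2025. arXiv:2403.07239.

\bibitem{LMS}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Known algorithms on graphs of bounded treewidth are probably optimal.
\emph{ACM Trans. Algorithms} 14, 2018.

\bibitem{MVV}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani.
Matching is as easy as matrix inversion.
\emph{Combinatorica} 7, 1987.

\bibitem{NP}
J.~Ne\v{s}et\v{r}il and S.~Poljak.
On the complexity of the subgraph problem.
\emph{Comment. Math. Univ. Carolin.} 26, 1985.

\bibitem{OpenAI}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, github.com/openai/math, 2026.

\bibitem{Rooij}
J.~M.~M. van Rooij.
Fast algorithms for join operations on tree decompositions.
arXiv:2006.01588, 2020.

\bibitem{Wlodarczyk}
M.~W{\l}odarczyk.
Clifford algebras meet tree decompositions.
\emph{Algorithmica} 81, 2019.

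\bibitem{Zeilberger}
D.~Zeilberger.
A combinatorial approach to matrix algebra.
\emph{Discrete Math.} 56, 1985.

\end{thebibliography}

\end{document}
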